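\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\He}{\mathcal{H}^2_{|\cdot|}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\begin{document}

\title[Sobolev surfaces are not horizontal]
{A short proof that Sobolev surfaces in the Heisenberg group are not horizontal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnani proved that Sobolev surfaces in the first Heisenberg group cannot be
horizontal and have positive 3-dimensional Hausdorff measure. We give an
elementary proof that treats graphs and parametrized $W^{1,p}$ surfaces
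together, for all $p\geq1$. Exterior differentiation of the contact equations
is replaced by a comparison of signs at two opposite vertices of a square.
\end{abstract}
\maketitle

For $p,q\in\R^3$ put $p\wedge q=p_1q_2-p_2q_1$, a number that does not depend
on the third coordinates. The Heisenberg group $\H^1$ is $\R^3$ with the
product $pq=p+q+(0,0,p\wedge q)$, and its {\em horizontal plane} at $p$ is
\[
H_p\H^1=\{v\in\R^3\mid v_3=p\wedge v\}.
\]
Our main tool is the third coordinate of $p^{-1}q$, namely
\[
\sigma(p,q)=q_3-p_3-p\wedge q .
\]
This function is left invariant and satisfies $\sigma(q,p)=-\sigma(p,q)$.
We fix a left invariant homogeneous distance $d$. Like every such distance,
it satisfies
\begin{equation}\label{dist}
d(p,q)\approx|q_1-p_1|+|q_2-p_2|+|\sigma(p,q)|^{1/2}
\end{equation}
up to multiplicative constants. We write $\cH^\alpha$ for the Hausdorff
measures of $d$, $\He$ for the Euclidean 2-dimensional Hausdorff measure, and
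$\cL^2$ for Lebesgue measure. Throughout, $\Omega$ is a nonempty open subset
of $\R^2$.

\begin{Def}\label{patch}
A set $\Sigma\subset\H^1$ {\em contains a Sobolev patch} if
$\He(f(\Omega)\setminus\Sigma)=0$ for some $\Omega$ and some
$f\in W^{1,1}_{loc}(\Omega,\R^3)$ whose differential has rank two almost
everywhere. Any pointwise representative of $f$ is allowed.
\end{Def}

\begin{Rem}
Two classes of rectifiable sets are studied by V. Magnani in \cite{Mag}.
Up to $\He$-null sets, a {\em Sobolev surface} is a nonempty countable union
of graphs of precisely represented $W^{1,1}_{loc}$ functions. A
{\em parametrized $W^{1,p}$-Sobolev surface} is such a union of images of
$W^{1,p}_{loc}$ mappings that have rank two a.e.\ and preserve null sets.
A graph mapping has rank two, so every set of either class contains a
Sobolev patch.
\end{Rem}

\begin{Def}
A countably $\He$-rectifiable set $\Sigma$ is called {\em horizontal} when
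its approximate tangent plane $\Tan(\Sigma,y)$ lies in $H_y\H^1$ at
$\He$-almost every $y\in\Sigma$.
\end{Def}

\begin{Rem}\label{facts}
Besides the theorems of Fubini and Lebesgue, we use three textbook facts of
Euclidean analysis. Let $f\in W^{1,1}_{loc}(\Omega,\R^3)$.
\begin{itemize}
\item[(a)] Some representative of $f$ is locally absolutely continuous on
almost every line parallel to either axis, and its classical partial
derivatives equal the weak ones a.e., \cite[4.9.2]{EG}.
\item[(b)] Every measurable $A\subset\Omega$ of positive measure has a subset
of positive measure on which $f=g$ and $Df=Dg$, for some
$g\in C^1(\R^2,\R^3)$, \cite[6.6.3]{EG}.
\item[(c)] If $\Sigma$ is countably $\He$-rectifiable and $M$ is an embedded
$C^1$ surface, then $\Tan(\Sigma,y)=T_yM$ for $\He$-a.e.\
$y\in\Sigma\cap M$, \cite[Section~2.11]{AFP}.
\end{itemize}
\end{Rem}

\begin{Lem}\label{rank}
Suppose that $f\in W^{1,1}_{loc}(\Omega,\R^3)$ solves the contact equations
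\begin{equation}\label{contact}
f^3_{x_j}=f\wedge f_{x_j},\qquad j=1,2,
\end{equation}
almost everywhere. Then $Df$ has rank at most one almost everywhere.
\end{Lem}

\noindent{\sc Proof.}
The equations say that $f_{x_1}(x)$ and $f_{x_2}(x)$ lie in $H_{f(x)}\H^1$,
a plane that projects injectively onto the first two coordinates. It therefore
suffices to show that $J=f_{x_1}\wedge f_{x_2}$ vanishes a.e.

Take the representative given by (a). Call $x\in\Omega$ {\em good} if, for
both $j=1$ and $j=2$, the curve $\gamma(t)=f(x+te_j)$ is absolutely continuous
near $0$, satisfies $\dot\gamma^3=\gamma\wedge\dot\gamma$ a.e.\ there, and
\begin{equation}\label{leb}
\int_{-r}^r|\dot\gamma(t)-f_{x_j}(x)|\,dt=o(r)\qquad\mbox{as }r\to0^+.
\end{equation}
Condition \eqref{leb} can be tested along $r=1/k$, so it is measurable in $x$.
By the one-dimensional Lebesgue differentiation theorem and Fubini's theorem,
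almost every point is good. We claim that at each good point
\begin{equation}\label{exp}
\Delta(x,h):=\sigma\big(f(x+he_2),f(x+he_1)\big)=h^2J(x)+o(h^2)
\end{equation}
as $h\to0$ {\em from either side}. Left translations are affine maps that
preserve $\sigma$, $J$ and the set of good points, so we may assume $f(x)=0$.
With $\gamma$ as above and $a=f_{x_j}(x)$, condition \eqref{leb} gives
$\gamma(t)=ta+o(t)$, and then
\[
\gamma^3(h)=\int_0^h\gamma\wedge(\dot\gamma-a)\,dt
+\int_0^h(\gamma-ta)\wedge a\,dt=o(h^2).
\]
Hence $\Delta(x,h)=f(x+he_1)\wedge f(x+he_2)+o(h^2)=h^2J(x)+o(h^2)$,
as claimed.

Now $x$ and $x+(h,h)$ are opposite vertices of a square whose other vertices
are $x+he_1$ and $x+he_2$. Since $\sigma$ is antisymmetric,
\begin{equation}\label{flip}
\Delta\big(x+(h,h),-h\big)=\sigma\big(f(x+he_1),f(x+he_2)\big)=-\Delta(x,h).
\end{equation}
Let $P$ be the measurable set of good points where $J>0$. By \eqref{exp},
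it is the union of the sets
\[
P_k=\{x\in P\mid \Delta(x,h)\mbox{ is defined and positive for }0<|h|<1/k\}.
\]
By \eqref{flip}, $P_k$ cannot contain both $x$ and $x+(h,h)$ when
$0<|h|<1/k$. Thus each line of direction $(1,1)$ meets each $P_k$, and hence
$P$, in a countable set. Fubini's theorem gives $\cL^2(P)=0$. The same
argument with $-\Delta$ and $-J$ shows that $\{J<0\}$ is null. $\Box$

\medskip
We now pass from the parametrization to its image, through the same $C^1$
approximation as in \cite{Mag}.

\begin{Lem}\label{piece}
Let $\Sigma$ contain a Sobolev patch. Then there are $g\in C^1(\R^2,\R^3)$,
an open square $Q$, a measurable set $E\subset Q$ and $c>0$ such that
$\cL^2(E)>0$, $g(E)\subset\Sigma$ and, for all $x,z\in Q$,
\begin{align}
|g(x)-g(z)|&\geq c\,|x-z|,\label{bilip}\\
|g^3_{x_1}(x)-g(z)\wedge g_{x_1}(x)|&\geq c.\label{transv}
\end{align}
\end{Lem}

\noindent{\sc Proof.}
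Let $f$ be as in Definition~\ref{patch}. By Lemma~\ref{rank}, one of the
equations \eqref{contact} fails on a set $A$ of positive measure. After
exchanging the variables if necessary, it is the first one. We may also
assume that $Df$ has rank two everywhere on $A$. Let $g$ and $A'\subset A$ be
the mapping and the subset provided by (b), and let $x_0\in A'$ be a density
point of $A'$. Then $Dg(x_0)$ is injective, and the left side of
\eqref{transv} is nonzero at $x=z=x_0$. Since $g$ is $C^1$, both inequalities
hold for some $c>0$ on a small square $Q$ centered at $x_0$.

Put $E=\{x\in A'\cap Q\mid g(x)\in\Sigma\}$. The remaining points of
$A'\cap Q$ are mapped by $g$ into $f(\Omega)\setminus\Sigma$, so they form a
null set by \eqref{bilip}. Thus $E$ is measurable and
$\cL^2(E)=\cL^2(A'\cap Q)>0$. $\Box$

\begin{The}\label{nonhor}
A countably $\He$-rectifiable set $\Sigma\subset\H^1$ that contains a Sobolev
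patch is not horizontal. In particular, no Sobolev surface and no parametrized
$W^{1,p}$-Sobolev surface, $p\geq1$, is horizontal.
\end{The}

\noindent{\sc Proof.}
Apply Lemma~\ref{piece}. By \eqref{bilip}, $M=g(Q)$ is an embedded $C^1$
surface and $\He(\Sigma\cap M)\geq\He(g(E))>0$. By \eqref{transv} with $z=x$,
no tangent plane of $M$ is horizontal. The conclusion follows from (c). $\Box$

\begin{The}\label{H3}
If $\Sigma\subset\H^1$ contains a Sobolev patch, then $\cH^3(\Sigma)>0$.
In particular, this holds for all Sobolev surfaces and all parametrized
$W^{1,p}$-Sobolev surfaces, $p\geq1$.
\end{The}

\noindent{\sc Proof.}
Apply Lemma~\ref{piece}. The set $g(Q)$ is bounded and
$q_3-p_3=\sigma(p,q)+p\wedge(q-p)$, so \eqref{dist} yields a constant $C$ with
\[
|q-p|\leq C\,d(p,q),\qquad|\sigma(p,q)|\leq C\,d(p,q)^2
\qquad\mbox{for }p,q\in g(Q).
\]
Let $B\subset g(Q)$ be a nonempty set of $d$-diameter $r$, and fix $z\in Q$
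with $g(z)\in B$. By \eqref{bilip}, every $x\in Q$ with $g(x)\in B$ lies in
\[
R=\big\{x\in Q\ \big|\ |x_2-z_2|\leq Cr/c,\ \
|\sigma(g(z),g(x))|\leq Cr^2\big\}.
\]
Inequality \eqref{transv} says that $|\partial_{x_1}\sigma(g(z),g(x))|\geq c$
on $Q$. Each section of $R$ with $x_2$ fixed therefore has length at most
$2Cr^2/c$, whence $\cL^2(R)\leq(2C/c)^2r^3$. Consequently, every countable
cover of $g(E)$ by sets $B_i\subset g(Q)$ satisfies
\[
0<\cL^2(E)\leq(2C/c)^2\sum_i(\diam_d B_i)^3 .
\]
This shows that $\cH^3(\Sigma)\geq\cH^3(g(E))>0$. $\Box$

\medskip
Since a set of finite measure $\cH^2$ is $\cH^3$-null, we obtain the following.

\begin{Cor}
Every Sobolev surface and every parametrized $W^{1,p}$-Sobolev surface,
$p\geq1$, has infinite measure $\cH^2$.
\end{Cor}

These statements are known; what we offer is the proof. Z. M. Balogh,
R. Hoefer-Isenegger and J. T. Tyson \cite{BHIT} constructed BV graphs with
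$0<\cH^2<\infty$ and asked whether more regular examples exist. Magnani
\cite{Mag} proved both theorems for $W^{1,1}$ graphs and for parametrized
surfaces with $p\geq4/3$, by differentiating \eqref{contact} in the sense of
distributions. For graphs this is a short computation. For parametrizations it
needs the theorem that recovers the pointwise Jacobian from the distributional
one, and this is the source of the exponent $4/3$.

The range $p\geq1$, and with it Lemma~\ref{rank}, is due to Magnani, J. Mal\'y
and S. Mongodi \cite{MMM} and, independently, to Balogh, P. Haj{\l}asz and
K. Wildrick \cite{BHW}. These are the closest earlier works. In \cite{MMM} one
blows up $f$ in $W^{1,1}$, extracts a rapidly convergent subsequence, slices
it in polar coordinates, passes to the limit in line integrals over almost
every circle, and applies Stokes' theorem. In \cite{BHW} one selects suitable
small circles and compares the area enclosed by their projected images with
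that of an ellipse. A second proof there goes through Lipschitz approximation
with respect to $d$. The proof of Lemma~\ref{rank} above needs none of these
steps, and it differentiates $f$ only along coordinate lines. Moreover,
\cite{Mag} and \cite{MMM} derive Theorem~\ref{H3} from the integral formula
for the spherical measure of a $C^1$ surface, see \cite{Bal}. The usual mass
distribution argument, given above, makes that formula unnecessary.

\begin{Rem}
Several ingredients of the proof of Lemma~\ref{rank} are classical. The
estimate $\gamma^3(h)=o(h^2)$ is P. Pansu's differentiability of horizontal
curves at Lebesgue points, \cite{Pan}. The underlying obstruction, that
translations commute in $\R^2$ but not in $\H^1$, is the one used by
L. Ambrosio and B. Kirchheim \cite{AK} by way of Pansu's differentiability
theorem. In \cite{Pan}, and in \cite{BV} for approximate derivatives,
derivatives along lines are assembled into a full differential. Identity
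\eqref{flip} is what allows us to skip that construction. The sets $P_k$
imitate the familiar proof that a real function has at most countably many
strict local maxima.
\end{Rem}

We close by noting that the proof of Lemma~\ref{rank} does not depend on the
dimensions. For a $W^{1,1}_{loc}$ solution of the contact equations, defined
on an open subset of $\R^m$ with values in $\H^n$, read $\wedge$ as the
standard symplectic form in the first $2n$ coordinates and replace $e_1,e_2$
by any pair $e_i,e_j$. Fubini's theorem in the direction $e_i+e_j$ gives
$f_{x_i}\wedge f_{x_j}=0$ a.e. The image of $Df$ thus projects injectively
onto an isotropic subspace of $\R^{2n}$, so $Df$ has rank at most $n$ a.e.
This is the general low rank theorem of \cite{MMM} and \cite{BHW}.

\end{document}
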